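\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ncwep}{\mathsf{ncwEP}}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
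\newcommand{\cstar}{$\mathrm{C^*}$}

\title[The noncommutative weak Extension Principle from OCA]{A short proof of the noncommutative weak Extension Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vignati and Yilmaz showed that, under the Open Colouring Axiom and Martin's Axiom, every $^*$-homomorphism between coronas of separable nonunital \cstar-algebras is the direct sum of a Borel one and one with nonmeagre kernel. We give a short proof which relies on no earlier lifting theorem and does not need Martin's Axiom. We construct one function between the underlying algebras that lifts the $^*$-homomorphism along thin subsequences of strictly null sequences, and we obtain the decomposition from it by summing a telescoping series.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a separable nonunital \cstar-algebra. Its \emph{multiplier algebra} $\cM(A)$ is the largest unital \cstar-algebra containing $A$ as an essential ideal, and its \emph{corona} is $\cQ(A)=\cM(A)/A$, with quotient map $\pi_A$. For $A=C_0(X)$ one gets the continuous functions on $\beta X$ and on $\beta X\setminus X$, and the corona of the compact operators is the Calkin algebra. The unit ball $\cM(A)_{\le1}$ is Polish in the strict topology, and a $^*$-homomorphism $\Phi\colon\cQ(A)\to\cQ(B)$ is called \emph{Borel} if
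\[
\Gamma_\Phi=\{(a,b)\in\cM(A)_{\le1}\times\cM(B)_{\le1}\mid\Phi(\pi_A(a))=\pi_B(b)\}
\]
is a Borel set.

How far a $^*$-homomorphism can be from a Borel one depends on the axioms of set theory. The Continuum Hypothesis yields non-Borel automorphisms of $\ell_\infty/c_0$ (\cite{Rudin}) and of the Calkin algebra (\cite{PW}). In the other direction, Todor\v cevi\'c's Open Colouring Axiom $\OCA$ makes all automorphisms of the Calkin algebra inner (\cite{FarahCalkin}), and together with Martin's Axiom $\MA$ it makes all isomorphisms between coronas of separable algebras Borel (\cite{Vignati}). See \cite{Survey} for the history. For maps which are not isomorphisms an undefinable summand has to be allowed, as evaluation along a free ultrafilter on $\ell_\infty/c_0$ already shows. Building on the commutative principle of \cite{FarahAQ} and \cite{VYcomm}, Vignati and Yilmaz formulated in \cite{VY} what should be true in general.

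\begin{definition}\label{def:ncwep}
An ideal $\mathscr J\subseteq\cQ(A)$ is \emph{nonmeagre} if, given an increasing approximate identity $(u_n)$ of positive contractions in $A$ (with $u_{-1}=0$) and a partition of $\N$ into consecutive finite intervals $I_n$, some infinite $L\subseteq\N$ satisfies
\[
\pi_A\Big(\sum_{n\in L}(u_{\max I_n}-u_{\min I_n-1})\Big)\in\mathscr J.
\]
The \emph{noncommutative weak Extension Principle}, $\ncwep$, says that for all separable nonunital $A$ and $B$ and every $^*$-homomorphism $\Phi\colon\cQ(A)\to\cQ(B)$ there is a projection $p\in\cQ(B)$ such that
\begin{enumerate}[label=(wEP \roman*)]
\item\label{wep1} $p$ commutes with the range of $\Phi$,
\item\label{wep2} the kernel of $\Phi_{1-p}=(1-p)\Phi(\cdot)$ is nonmeagre, and
\item\label{wep3} $\Phi_p=p\Phi(\cdot)$ is Borel.
\end{enumerate}
\end{definition}

In \cite{VY} nonmeagreness is tested only on certain `good' approximate identities, so Definition~\ref{def:ncwep} asks for at least as much. The main theorem of \cite{VY} derives the $\ncwep$ from $\OCA$ and $\MA$. We prove the following.

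\begin{theoremi}\label{thm:main}
$\OCA$ implies the $\ncwep$.
\end{theoremi}

The proof in \cite{VY} has three substantial inputs. The lifting theorem of McKenney and Vignati \cite{MV} is used to find $p$. The metric lifting theorem of De Bondt and Vignati \cite{DV} lifts $\Phi_p$ on block-diagonal subalgebras. The uniformisation machinery of \cite[\S3]{Vignati} then glues these lifts into an analytic and a coanalytic description of $\Gamma_{\Phi_p}$. We use none of the three. Apart from elementary facts on multipliers, we quote only textbook descriptive set theory.

The saving comes from looking for a much weaker object than a lifting. A \emph{germ} of $\Phi$ is a bounded function $g$ from the unit ball of $A$ to $B$ with the following property: whenever $x_n\to0$ strictly,
\[
\Phi\Big(\pi_A\Big(\sum_{n\in T}x_n\Big)\Big)=\pi_B\Big(\sum_{n\in T}g(x_n)\Big)
\]
for all sufficiently thin $T\subseteq\N$. A germ does not see the undefinable summand, so it can be constructed before $p$ is known. Since we may always pass to subsequences, approximate germs can be glued without loss, and one uniformisation lemma suffices to make them global (\S\ref{S.germ}). A germ is automatically an asymptotic bimodule map. If $a_n\to a$ strictly and fast enough, the series $\sum_n g(a_{n+1}-a_n)$ therefore defines an element of $\cQ(B)$ that depends only on $a$. For $a=1$ this element is $p$, and in general it is $\Phi_p(\pi_A(a))$. All three conditions can be read off this formula (\S\ref{S.proof}).

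The combinatorics of \S\ref{S.germ} adapts known ideas, which we prove in the form we need. Lemma~\ref{lem:stab} is a version of the method of stabilisers, and Lemma~\ref{lem:cubes} is a version of an argument of Veli\v ckovi\'c \cite{Velickovic} in Fremlin's Kuratowski--Ulam form; see \cite{FarahAQ} and \cite{FarahBiba} for both. Lemma~\ref{lem:tree} uses the tree-like families of Shelah \cite{Shelah} and Veli\v ckovi\'c's colouring, which were brought to \cstar-algebras in \cite{FarahCalkin} and \cite{MV}. The closest earlier work is that of De Bondt, Farah and Vignati \cite{DFV}, who removed Martin's Axiom from the corresponding theorem for $\cP(\N)/\mathrm{Fin}$. Lemma~\ref{lem:unif} is modelled on their uniformisation argument (`Biba's trick', see also \cite{FarahBiba} and \cite{DV}), and it incorporates the device of Moore \cite[\S5]{Moore} by which they derive their axiom $\OCA^{\#}$ from $\OCA$. Our contribution is the notion of germ, the way it lets these arguments apply directly to arbitrary coronas, and the construction of \S\ref{S.proof}.

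\section{Null sequences and germs}\label{S.prelim}

We first recall the axiom. $\OCA$ states that if $X$ is separable and metrisable and $[X]^2=K_0\sqcup K_1$ with $K_0$ open, then either $X$ has an uncountable $K_0$-homogeneous subset or $X$ is a countable union of $K_1$-homogeneous sets (\cite{Todorcevic}).

A function between Polish spaces is \emph{C-measurable} if it is measurable for the $\sigma$-algebra generated by the analytic sets. Besides the Baire category theorem, we use the following results from \cite{Kechris}.
\begin{itemize}
\item C-measurable functions are Baire measurable (21.6), and Baire measurable functions are continuous on a dense $G_\delta$ set (8.38).
\item (Kuratowski--Ulam, 8.41.) A subset of $X\times Y$ with the Baire property is comeagre if and only if comeagre many of its vertical sections are.
\item (Jankov--von Neumann, 18.1.) If $R\subseteq X\times Y$ is analytic, there is a C-measurable $\theta\colon X\to Y$ with $(x,\theta(x))\in R$ whenever the section $R_x$ is nonempty.
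\end{itemize}
The next lemma is also standard.

\begin{lemma}\label{lem:halves}
Let $S\subseteq\N$ be infinite and $Y\subseteq\cP(S)$ comeagre. There are a partition $S=S_0\sqcup S_1$ into infinite sets and $U_i\subseteq S\setminus S_i$ such that $T\cup U_i\in Y$ for all $T\subseteq S_i$ and $i=0,1$.
\end{lemma}

\begin{proof}
Let $O_j$ be decreasing dense open sets whose intersection is included in $Y$. Recursively split $S$ into consecutive finite nonempty pieces $I_j$ and choose $u_j\subseteq I_j$ so that $T\cap I_j=u_j$ implies $T\in O_j$. This is done by treating the finitely many possibilities for $T\cap\bigcup_{i<j}I_i$ in turn. Put $S_i=\bigcup_jI_{2j+i}$ and $U_i=\bigcup_ju_{2j+1-i}$.
\end{proof}

\begin{notation}
From now on $A$, $B$ and $\Phi\colon\cQ(A)\to\cQ(B)$ are fixed as in Definition~\ref{def:ncwep}. We write $\pi$ for both quotient maps, and $\Phi(a)$ for $\Phi(\pi(a))$. What is said here about $A$ applies equally to $B$.

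Fix a strictly positive contraction $h\in A$ and put $|a|=\max\{\norm{ha},\norm{ah}\}$ for $a\in\cM(A)$. On each closed ball of $\cM(A)$ this norm is complete and induces the strict topology. On such a ball multiplication is strictly continuous and $\norm{\cdot}$ is strictly lower semicontinuous. The ball $A_{\le1}$ is strictly dense in $\cM(A)_{\le1}$.

Fix approximate identities of positive contractions $(e_n)$ for $A$ and $(f_n)$ for $B$, with $e_0=f_0=0$, $e_{n+1}e_n=e_n$ and $f_{n+1}f_n=f_n$. Then $\norm{a(1-e_n)}$ decreases to $\norm{\pi(a)}$, which is thus a strictly Borel function of $a$. For $l<m$ let
\[
A(l,m)=\{x\in A\mid e_lx=xe_l=0,\ e_mx=xe_m=x\}.
\]
A bounded sequence $(x_n)$ in $A$ is \emph{null} if $|x_n|\to0$. It is a \emph{block sequence} if $x_n\in A(l_n,m_n)$ for some $l_0<m_0<l_1<m_1<\cdots$. For $T\subseteq\N$ we write $x_T=\sum_{n\in T}x_n$ when this series converges strictly. For a block sequence it always does, and by orthogonality $\norm{x_T}\le\sup_n\norm{x_n}$ and $\norm{\pi(x_T)}=\limsup_{n\in T}\norm{x_n}$.
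\end{notation}

Consider a property of infinite sets $T\subseteq\N$ which is unaffected by finite changes of $T$. We say that it holds \emph{for thin $T$} if every infinite subset of $\N$ has an infinite subset all of whose infinite subsets have the property. By diagonalisation, if each of countably many properties holds for thin $T$, then so does their conjunction.

\begin{lemma}\label{lem:null}
Let $(x_n)$ be a null sequence in $A$.
\begin{enumerate}
\item\label{null1} There are $x_n'\in A(l_n,m_n)$ with $l_n\to\infty$, $\norm{x_n'}\le\norm{x_n}$ and $\norm{x_n-x_n'}\to0$.
\item\label{null2} For thin $T$, the sum $x_T$ exists and $\norm{\pi(x_T)}=\limsup_{n\in T}\norm{x_n}$. Hence $\limsup_n\norm{x_n}\le c$ if and only if $\norm{\pi(x_T)}\le c$ for thin $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{null1}, multiply $x_n$ on both sides by $e_{m_n-1}-e_{l_n+1}$, where $l_n\to\infty$ slowly and $m_n$ is large. Every infinite set then has an infinite subset along which $(x_n')$ is a block sequence and $\norm{x_n-x_n'}$ is summable. This gives \eqref{null2}.
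\end{proof}

\begin{definition}
Let $G\subseteq A_{\le1}$ and $\eps\ge0$. A function $g\colon G\to B_{\le2}$ is an \emph{$\eps$-germ} if for every null sequence $(x_n)$ in $G$ the sequence $(g(x_n))$ is null and
\[
\Big\lVert\Phi(x_T)-\pi\Big(\sum_{n\in T}g(x_n)\Big)\Big\rVert\le\eps\quad\text{for thin }T.
\]
If such a function exists, we say that $G$ \emph{carries} an $\eps$-germ.
\end{definition}

To show that $g$ is an $\eps$-germ it is enough to find, inside each null sequence in $G$, a subsequence for which the two conditions hold. We use this without further mention.

\begin{lemma}\label{lem:germs}
\leavevmode
\begin{enumerate}
\item\label{g1} The sets carrying an $\eps$-germ form an ideal containing the finite sets.
\item\label{g2} If $g$ is an $\eps$-germ, $g'$ is an $\eps'$-germ and $c>\eps+\eps'$, then $\norm{g(x)-g'(x)}\le c$ for all $x$ in their common domain with $|x|$ small enough.
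\item\label{g3} Let $g\colon G\to B_{\le2}$. Suppose that every null sequence in $G$ has a subsequence $(x_n)$ such that $(g(x_n))$ is null and $\limsup_n\norm{g(x_n)-g'(x_n)}\le\delta$ for some $\eps$-germ $g'$ defined at all $x_n$. Then $g$ is an $(\eps+\delta)$-germ.
\item\label{g4} Let $g$ be an $\eps$-germ on $G'$ and $G\subseteq A_{\le1}$. If $\kappa\colon G\to G'$ satisfies $\norm{\kappa(x_n)-x_n}\to0$ for all null sequences $(x_n)$ in $G$, then $g\circ\kappa$ is an $\eps$-germ on $G$.
\item\label{g5} If $G$ carries an $\eps$-germ for every $\eps>0$, then it carries a $0$-germ.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero function is a $0$-germ on any finite set, and a sequence in a union of two sets has a subsequence in one of them. This gives \eqref{g1}. Items \eqref{g2}, \eqref{g3} and \eqref{g4} follow by applying Lemma~\ref{lem:null}\eqref{null2} to the null sequences $(g(x_n)-g'(x_n))$ and $(\kappa(x_n)-x_n)$.

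For \eqref{g5}, let $g_k$ be a $2^{-k}$-germ on $G$. By \eqref{g2} there are $\eta_k\searrow0$ such that $\norm{g_k(x)-g_j(x)}\le2^{2-j}$ whenever $j\le k$ and $|x|\le\eta_k$. Put $g(x)=g_k(x)$ if $\eta_{k+1}<|x|\le\eta_k$, and $g(x)=0$ for the remaining $x$. As germs vanish at $0$, we have $\norm{g(x)-g_j(x)}\le2^{2-j}$ whenever $|x|\le\eta_j$. So $g$ preserves null sequences, and by \eqref{g3} it is a $5\cdot2^{-j}$-germ for every $j$. Thinness is compatible with countable conjunctions, so $g$ is a $0$-germ.
\end{proof}

\section{Constructing a germ}\label{S.germ}

This section contains all the set theory in the paper. Its goal is the following.

\begin{theorem}\label{thm:germ}
Assume $\OCA$. Then $A_{\le1}$ carries a $0$-germ.
\end{theorem}

We first find approximate germs on large parts of a block sequence (Proposition~\ref{prop:local}), and then uniformise them (Lemma~\ref{lem:unif}).

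\begin{notation}
Until the end of the proof of Proposition~\ref{prop:local}, fix $\eps>0$ and a block sequence of nonzero contractions $x_n\in A(l_n,m_n)$. With $q_n=e_{m_n}-e_{l_n}$, every $q_S$ is a contraction and
\begin{equation}\label{eq:module}
q_Sx_T=x_Tq_S=x_{S\cap T}\qquad(S,T\subseteq\N).
\end{equation}
An element $y\in\cM(B)$ \emph{$\delta$-lifts} $T$ if $\norm{\pi(y)-\Phi(x_T)}\le\delta$. A set $S\subseteq\N$ is \emph{good} if $\{x_n\mid n\in S\}$ carries a $114\eps$-germ. The good sets form an ideal containing the finite sets.
\end{notation}

\begin{lemma}\label{lem:stab}
Let $S\subseteq\N$ be infinite and $\delta>0$. Suppose that $\Theta\colon\cP(S)\to\cM(B)_{\le1}$ is Baire measurable and that $\Theta(T)$ $\delta$-lifts $T$ for comeagre many $T$. Then $\{x_n\mid n\in S\}$ carries a $38\delta$-germ.
\end{lemma}

\begin{proof}
Let $Y\subseteq\cP(S)$ be a dense $G_\delta$ set, closed under finite changes, on which $\Theta$ is continuous and provides $\delta$-lifts. For each $n$, the sets
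\[
Y_{n,k}=\{T\in Y\mid\norm{(\Theta(T)-\Theta(T\triangle s))(1-f_k)}\le3\delta\text{ for all }s\subseteq S\cap[0,n]\}
\]
are closed in $Y$, increase with $k$, and cover $Y$. By the Baire category theorem, $\bigcap_n\bigcup_k\operatorname{int}_Y(Y_{n,k})$ is comeagre. Apply Lemma~\ref{lem:halves} to this set. By symmetry and Lemma~\ref{lem:germs}\eqref{g1}, it suffices to find a germ on $\{x_n\mid n\in S_0\}$.

For $T\subseteq S_0$ put $y(T)=\Theta(T\cup U_0)-\Theta(U_0)$. Then $y$ is strictly continuous, $y(\emptyset)=0$, and $y(T)$ $2\delta$-lifts $T$. By compactness of $\cP(S_0)$, for each $n$ there is $k(n)$ such that
\begin{equation}\label{eq:past}
\norm{(y(T)-y(T\setminus[0,n]))(1-f_k)}\le3\delta\qquad(T\subseteq S_0,\ k\ge k(n)).
\end{equation}
Define $g(x_n)=y(\{n\})f_{k(n)}\in B_{\le2}$ for $n\in S_0$. This sequence is null, because $y(\{n\})\to0$ strictly and the $f_k$ commute. By \eqref{eq:past}, $\norm{g(x_n)-y(\{n\})}\le3\delta$.

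Let $L\subseteq S_0$ be infinite. For each $k$, the maps $T\mapsto y(T)f_k$ and $T\mapsto f_ky(T)$ are norm continuous from the compact space $\cP(S_0)$ into $B$. We can therefore alternately choose $0=k_0<k_1<\cdots$ and $n_0<n_1<\cdots$ in $L$ so that $k_{i+1}>k(n_i)$ and, for all $T\subseteq S_0$,
\begin{gather}
\norm{(y(T)-y(T\cap[0,n_i)))f_{k_i}}\le2^{-i},\label{eq:future}\\
\norm{f_{k_i}y(T)(1-f_{k_{i+1}})}+\norm{(1-f_{k_{i+1}})y(T)f_{k_i}}\le2^{-i}.\label{eq:band}
\end{gather}
Fix $T\subseteq\{n_i\mid i\in\N\}$. Let $g_i=g(x_{n_i})$ if $n_i\in T$, and $g_i=0$ otherwise. It remains to show that $\sum_ig_i$ $38\delta$-lifts $T$. Put
\[
w_i=f_{k_{i+1}}-f_{k_i}=f_{k_{i+1}}(1-f_{k_i})\quad\text{and}\quad z_i=(y(T)-g_i)w_i.
\]
Write $\approx_c$ for `within $c$ in norm'. For $i\ge1$, \eqref{eq:future} at $i+1$ and \eqref{eq:past} at $n_{i-1}$ give
\[
y(T)w_i\approx_{2^{-i}}y(T\cap[0,n_i])w_i\approx_{3\delta}y(T\cap\{n_i\})w_i\approx_{3\delta}g_iw_i.
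\]
So $\limsup_i\norm{z_i}\le6\delta$. For $i\ge2$ let $v_i=f_{k_{i+2}}-f_{k_{i-1}}$. Applying \eqref{eq:band} to $T$ and to $\{n_i\}$ we get $\sum_i\norm{z_i-v_iz_i}<\infty$. Since $v_iz_i\in B(k_{i-1}-1,k_{i+2}+1)$, these elements form a block sequence along each residue class modulo $6$. Hence $\sum_iz_i$ converges strictly and $\norm{\pi(\sum_iz_i)}\le36\delta$.

Finally, $\norm{g_i-g_iw_i}=\norm{g_if_{k_i}}\le2^{-i}$, by \eqref{eq:future} applied to $\{n_i\}$. As $\sum_iw_i=1$, the series $\sum_ig_i$ converges strictly and equals $y(T)-\sum_iz_i$ modulo $B$. It thus $38\delta$-lifts $T$.
\end{proof}

What $\OCA$ provides is countably many functions in place of the single $\Theta$. The next lemma deals with this.

\begin{lemma}\label{lem:cubes}
Let $S\subseteq\N$ be infinite and let $\Theta_m\colon\cP(S)\to\cM(B)_{\le1}$, for $m\in\N$, be C-measurable. Suppose that for comeagre many $T\subseteq S$ some $\Theta_m(T)$ $\eps$-lifts $T$. If $T_0,T_1,\ldots$ are pairwise disjoint subsets of $S$, then some $T_j$ is good.
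\end{lemma}

\begin{proof}
Suppose not. Call $F\subseteq S$ \emph{big} if there are infinitely many $j$ for which $F\cap T_j$ is not good. Then $S$ is big, bigness is unaffected by finite changes, and if a big set is split in two then one of the pieces is big. A \emph{cube} is a set
\[
[u,F]=\{u\cup t\mid t\subseteq F\},\qquad F\text{ big},\ u\subseteq S\setminus F.
\]
Lemma~\ref{lem:halves} gives the following.
\begin{itemize}
\item[$(\dagger)$] A subset of a cube which is comeagre in some nonempty relatively open set includes a cube.
\end{itemize}

Let $X_m=\{T\subseteq S\mid\Theta_m(T)\ \eps\text{-lifts }T\}$. By $(\dagger)$, $\bigcup_mX_m$ includes a cube. By compactness, this cube has no decreasing sequence of subcubes whose $m$th term misses $X_m$ for every $m$. So there are $m$ and a cube $[u,F]$ all of whose subcubes meet $X_m$. Pick $j$ such that $E=F\cap T_j$ is not good. The set $F'=F\setminus E$ is still big. Let $c\in\cM(B)$ be a contraction lifting $\Phi(q_E)$, and put
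\[
\theta(s,t)=c\,\Theta_m(u\cup s\cup t)\qquad(s\subseteq E,\ t\subseteq F').
\]
This function is C-measurable. For each $s$, the set $Z_s=\{t\mid\theta(s,t)\ \eps\text{-lifts }s\}$ therefore has the Baire property. By \eqref{eq:module} it contains every $t$ with $u\cup s\cup t\in X_m$, so it meets every subcube of $\cP(F')$. By $(\dagger)$, $Z_s$ is comeagre.

The set $\{(s,t,t')\mid\norm{\pi(\theta(s,t)-\theta(s,t'))}\le2\eps\}$ has the Baire property, and its section at $s$ includes $Z_s\times Z_s$. By the Kuratowski--Ulam theorem it is comeagre. By the same theorem there is $t$ such that, for comeagre many $s$, it contains $(s,t,t')$ for comeagre many $t'$, and in particular for some $t'\in Z_s$. For all these $s$, $\theta(s,t)$ $3\eps$-lifts $s$. By Lemma~\ref{lem:stab}, $E$ is good, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:tree}
Assume $\OCA$. Let $\tau\colon\N\to2^{<\N}$ be finite-to-one, and suppose that $S_\xi=\{n\mid\tau(n)\subset\xi\}$ is infinite for every $\xi\in2^\N$. Then some $S_\xi$ admits functions $\Theta_m$ as in Lemma~\ref{lem:cubes}.
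\end{lemma}

\begin{proof}
Choose contractions $a_T$ and $c_\xi$ in $\cM(B)$ lifting $\Phi(x_T)$ and $\Phi(q_{S_\xi})$. Give $X=\{(\xi,T)\mid\xi\in2^\N,\ T\subseteq S_\xi\}$ the separable metrisable topology induced by the map $(\xi,T)\mapsto(\xi,T,c_\xi,a_T)$, using the strict topology in the last two coordinates. Call $(\xi,T)$ and $(\eta,V)$ \emph{compatible} if $\xi\ne\eta$ and $T\cap S_\eta=V\cap S_\xi$. This is an open relation, since for $\xi\ne\eta$ the set $S_\xi\cap S_\eta$ is finite and is a locally constant function of $(\xi,\eta)$. Put a pair in $K_0$ if it is compatible and, in one of its two orderings,
\begin{equation}\label{eq:colour}
\norm{a_T(c_\eta-c_\xi)-c_\xi(a_V-a_T)}>\eps.
\end{equation}
Then $K_0$ is open.

Suppose that $H$ is uncountable and $K_0$-homogeneous, and let $U$ be the union of the second coordinates of its members. For $(\xi,T)\in H$ compatibility gives $U\cap S_\xi=T$. So by \eqref{eq:module} both $b_\xi=a_T-a_Uc_\xi$ and $b_\xi'=a_T-c_\xi a_U$ belong to $B$. For $(\xi,T)$ and $(\eta,V)$ in $H$ we have
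\[
a_T(c_\eta-c_\xi)-c_\xi(a_V-a_T)=b_\xi'(c_\eta-c_\xi)-c_\xi(b_\eta-b_\xi).
\]
By separability, we can fix $\xi$ and let $\eta\ne\xi$ run through a sequence along which $c_\eta\to c_\xi$ strictly, while $b_\eta\to b_\xi$ and $b_\eta'\to b_\xi'$ in norm. The right-hand side then tends to $0$ in norm, also when $\xi$ and $\eta$ are interchanged. This contradicts \eqref{eq:colour}. By $\OCA$, $X=\bigcup_mX_m$ with each $X_m$ $K_1$-homogeneous.

Fix a countable base of $X$. For $m\in\N$ and a basic open set $O$, let $W$ be the set of points of $X_m\cap O$ which are compatible with no point of $X_m\cap O$. Given $n$ and $u\subseteq[0,n)$, there is at most one $\xi$ such that $u\subseteq S_\xi$ and the section $W_\xi$ is dense in $\{T\subseteq S_\xi\mid T\cap[0,n)=u\}$. Indeed, if $\eta$ were another one, we could find $T\in W_\xi$ and $V\in W_\eta$ with $T\cap S_\eta=u=V\cap S_\xi$. Avoiding countably many values, we can thus fix $\xi$ such that $W_\xi$ is nowhere dense in $\cP(S_\xi)$ for all $m$ and $O$. Consequently, comeagre many $T\subseteq S_\xi$ have the following property.
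\begin{itemize}
\item[$(\ddagger)$] If $(\xi,T)\in X_m$, then $(\xi,T)$ is a limit of points of $X_m$ compatible with it.
\end{itemize}

Let $R_m$ be the set of all $(T,y)\in\cP(S_\xi)\times\cM(B)_{\le1}$ such that for every $k\ge1$ some $(\eta,V)\in X_m$ compatible with $(\xi,T)$ satisfies $|c_\eta-c_\xi|<1/k$ and $|a_V-y|<1/k$. This is a $G_\delta$ set. Let $\theta_m$ be a Jankov--von Neumann selector for it, and put $\Theta_m(T)=c_\xi\theta_m(T)$.

Suppose that $T$ satisfies $(\ddagger)$, and pick $m$ with $(\xi,T)\in X_m$. Then $(T,a_T)\in R_m$, and hence $(T,\theta_m(T))\in R_m$. The points $(\eta,V)$ witnessing the latter all fail \eqref{eq:colour}, because $X_m$ is $K_1$-homogeneous. In the strict limit we get $\norm{c_\xi(\theta_m(T)-a_T)}\le\eps$. Since $c_\xi a_T$ lifts $\Phi(x_T)$, $\Theta_m(T)$ $\eps$-lifts $T$.
\end{proof}

\begin{prp}\label{prop:local}
Assume $\OCA$. If $\N$ is partitioned into nonempty finite sets $F_j$ with $\#F_j\to\infty$, then some good set meets every $F_j$.
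\end{prp}

\begin{proof}
Let $r_j$ be the largest integer with $r_j2^{r_j}\le\#F_j$. Let $\tau$ map $F_j$ to the binary sequences of length $r_j$, taking each value at least $r_j$ times. Since $r_j\to\infty$, the map $\tau$ is finite-to-one and $\#(S_\xi\cap F_j)\to\infty$ for every $\xi$. So each $S_\xi$ includes infinitely many pairwise disjoint sets, each of which meets all but finitely many $F_j$. For the $\xi$ given by Lemma~\ref{lem:tree}, one of these sets is good by Lemma~\ref{lem:cubes}. Add finitely many points to it.
\end{proof}

We turn to uniformisation. A \emph{level function} on $G\subseteq A_{\le1}\setminus\{0\}$ is a map $\ell\colon G\to\N$ such that a sequence $(x_n)$ in $G$ is null if and only if $\ell(x_n)\to\infty$.

\begin{lemma}\label{lem:unif}
Assume $\OCA$. Let $\ell$ be a level function on a countable set $G\subseteq A_{\le1}\setminus\{0\}$, and let $\eps>0$. Suppose that the following holds.
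\begin{itemize}
\item[$(*)$] If $F_0,F_1,\ldots$ are pairwise disjoint nonempty finite subsets of $G$, $\#F_j\to\infty$, and $\ell$ is injective on $\bigcup_jF_j$, then some set meeting every $F_j$ carries an $\eps$-germ.
\end{itemize}
Then $G$ carries a $13\eps$-germ.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is unbounded, as otherwise $G$ contains no null sequence. Let $\cX$ be the set of $\eps$-germs whose domain is a subset of $G$. We view it as a subspace of the separable metrisable space $(B\sqcup\{\bot\})^G$, where $B$ has the norm topology and $\bot$ is an isolated point meaning `undefined'. Say that $g$ and $g'$ \emph{clash} at $x$ if both are defined at $x$ and $\norm{g(x)-g'(x)}>6\eps$. This is an open condition. They \emph{clash at level $l$} if they clash at some $x$ with $\ell(x)=l$.

We first cover $\cX$ by countably many sets, in each of which there is a finite bound on the number of levels at which two members clash. Let $\cW_j$ be the countable set of all $F\subseteq G$ of size $4^{j+1}$ on which $\ell$ is injective. Let $\Omega=\prod_j(\cW_j\times2)$, with discrete factors. Define an open colouring of $\cX\times\Omega$ by putting $\{(g,\omega),(g',\omega')\}$ in $K_0$ if $\omega\ne\omega'$ and, at the first $j$ where they differ,
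\[
\omega(j)=(F,i),\quad\omega'(j)=(F,1-i),\quad\text{and $g,g'$ clash at every point of $F$}
\]
for some $F$ and $i$.

Suppose that $H$ is uncountable and $K_0$-homogeneous. Consider the tree of finite initial segments of the second coordinates of its members. The immediate successors of a node $s$ of length $j$ all use the same set $F_s\in\cW_j$. In particular there are at most $2^j$ nodes of length $j$. Going through the nodes in order of length, choose $F_s'\subseteq F_s$ of size $2^j$, where $j$ is the length of $s$, using no level twice. There is room for this, as $\sum_{i\le j}4^i\le4^{j+1}$. By $(*)$, some $\eps$-germ $g^*$ is defined at a point $x_s\in F_s'$ for every node $s$.

By Lemma~\ref{lem:germs}\eqref{g2}, for each $(g,\omega)\in H$ there is $l$ such that $\norm{g(x)-g^*(x)}\le3\eps$ whenever both are defined at $x$ and $\ell(x)\ge l$. A single $l$ works for uncountably many members of $H$. Only finitely many nodes $s$ have $\ell(x_s)<l$, so two of these members split at a node $s$ with $\ell(x_s)\ge l$. They clash at $x_s$, yet both are within $3\eps$ of $g^*$ there. This is a contradiction.

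By $\OCA$, $\cX\times\Omega=\bigcup_nE_n$ with each $E_n$ $K_1$-homogeneous. For a finite initial segment $s$ of an element of $\Omega$, let $\cX_{n,s}$ be the set of $g$ such that $\{\omega\mid(g,\omega)\in E_n\}$ is dense among the extensions of $s$. These countably many sets cover $\cX$, by the Baire category theorem in $\Omega$. Let $s$ have length $j$, let $g,g'\in\cX_{n,s}$, and let $F\in\cW_j$. There are $(g,\omega)$ and $(g',\omega')$ in $E_n$ with $\omega\supset s^\frown(F,0)$ and $\omega'\supset s^\frown(F,1)$, so $g$ and $g'$ do not clash at every point of $F$. Hence they clash at fewer than $4^{j+1}$ levels, and the cover is as promised.

Call $\cY\subseteq\cX$ \emph{large} if, given countably many null sequences in $G$, some $g\in\cY$ is defined at infinitely many terms of each of them. The sets which are not large form a $\sigma$-ideal. The space $\cX$ is large: apply $(*)$ to sets $F_j$ each consisting of terms of one of the given sequences, using each sequence infinitely often. So some $\cX_{n,s}$ is large. Delete from it all its relatively open subsets which are not large. By second countability we obtain a large set $\cY$ all of whose nonempty relatively open subsets are large.

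Choose $g_0,g_1\in\cY$, possibly equal, which clash at the greatest possible number of levels. Let $L$ be the finite set of these levels. There are open neighbourhoods $\cU_0$ of $g_0$ and $\cU_1$ of $g_1$ in $\cY$ such that every pair in $\cU_0\times\cU_1$ clashes at all levels in $L$. By maximality, no such pair clashes at any other level. Since $\cU_i$ is large, no null sequence avoids the domains of all its members. So there is $l$ above $L$ such that each $x\in G$ with $\ell(x)\ge l$ is in the domain of a member of $\cU_0$ and of a member of $\cU_1$. For such $x$ the set
\[
V(x)=\{g(x)\mid g\in\cU_0\text{ is defined at }x\}
\]
is nonempty. Its diameter is at most $12\eps$, since all its elements are within $6\eps$ of $g'(x)$ for any $g'\in\cU_1$ defined at $x$. Pick $\bar g(x)\in V(x)$ with $|\bar g(x)|\le|y|+|x|$ for all $y\in V(x)$. Put $\bar g(x)=0$ if $\ell(x)<l$.

Every null sequence in $G$ has a subsequence $(x_n)$, with levels at least $l$, in the domain of a single $g\in\cU_0$. Then $|\bar g(x_n)|\le|g(x_n)|+|x_n|\to0$ and $\norm{\bar g(x_n)-g(x_n)}\le12\eps$. By Lemma~\ref{lem:germs}\eqref{g3}, $\bar g$ is a $13\eps$-germ.
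\end{proof}

Two applications of Lemma~\ref{lem:unif} finish the construction.

\begin{proof}[Proof of Theorem~\ref{thm:germ}]
We first show that if $G$ is the range of a null sequence of distinct nonzero contractions, then $G$ carries an $\eps$-germ for every $\eps>0$. By Lemma~\ref{lem:null}\eqref{null1} and Lemma~\ref{lem:germs}\eqref{g1} and \eqref{g4}, we may assume that each $x\in G$ lies in some $A(l_x,m_x)$, where $x\mapsto l_x$ is finite-to-one. Choose $0=k_0<k_1<\cdots$ so that $l_x<k_j$ implies $m_x<k_{j+1}$. Define a level function by $\ell(x)=j$ if $k_j\le l_x<k_{j+1}$. If $\ell(x')\ge\ell(x)+2$, then $m_x<l_{x'}$. Hence any infinite subset of $G$ whose levels are distinct and of the same parity is a block sequence, when listed by level. By Proposition~\ref{prop:local}, the set of elements of even level satisfies $(*)$ for every $\eps>0$, and so does the set of elements of odd level. By Lemma~\ref{lem:unif} both sets carry $\eps$-germs for all $\eps>0$, and so does their union $G$.

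Now let $D$ be a countable norm dense subset of $A_{\le1}\setminus\{0\}$, with the level function $\ell(x)=\lfloor1/|x|\rfloor$. An infinite subset of $D$ on which $\ell$ is injective is the range of a null sequence. By the previous paragraph, $D$ satisfies $(*)$ for every $\eps>0$. By Lemma~\ref{lem:unif} and Lemma~\ref{lem:germs}\eqref{g1} and \eqref{g5}, $D\cup\{0\}$ carries a $0$-germ. Finally, apply Lemma~\ref{lem:germs}\eqref{g4} to any $\kappa\colon A_{\le1}\to D\cup\{0\}$ with $\norm{\kappa(x)-x}\le|x|$.
\end{proof}

\section{Proving the \texorpdfstring{$\ncwep$}{ncwEP}}\label{S.proof}

Fix a $0$-germ on $A_{\le1}$. The rest of the argument takes place in $\ZFC$. After rescaling, we have a function $g\colon A_{\le2}\to B_{\le4}$ which sends null sequences to null sequences and is such that, for each null sequence $(x_n)$ in $A_{\le2}$,
\begin{equation}\label{eq:germ}
\Phi(x_T)=\pi\Big(\sum_{n\in T}g(x_n)\Big)\quad\text{for thin }T.
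\end{equation}

\begin{lemma}\label{lem:asymp}
Let $a\in\cM(A)_{\le1}$ and let $\tilde a\in\cM(B)$ lift $\Phi(a)$. As $|x|,|x'|\to0$, with $x,x',x+x'\in A_{\le2}$, each of
\[
g(x+x')-g(x)-g(x'),\quad g(x^*)-g(x)^*,\quad\tilde ag(x)-g(ax),\quad g(x)\tilde a-g(xa)
\]
tends to $0$ in norm.
\end{lemma}

\begin{proof}
Evaluate one of these expressions along null sequences. The result is a null sequence $(z_n)$ in $B$. By \eqref{eq:germ}, and since $\Phi$ is a $^*$-homomorphism, $\pi(z_T)=0$ for thin $T$. By Lemma~\ref{lem:null}\eqref{null2}, $\norm{z_n}\to0$.
\end{proof}

Fix $\delta_n\searrow0$ such that, whenever $x,x',x+x'\in A_{\le2}$ and $|x|,|x'|\le2\delta_n$,
\begin{equation}\label{eq:modulus}
|g(x)|\le2^{-n}\quad\text{and}\quad\norm{g(x+x')-g(x)-g(x')}\le2^{-n}.
\end{equation}
A sequence $\bar a=(a_n)$ in $A_{\le1}$ is \emph{fast} for $a\in\cM(A)_{\le1}$ if $|a-a_n|\le\delta_n$ for all $n$. For such a sequence put
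\[
\Sigma(\bar a)=\sum_ng(a_{n+1}-a_n).
\]

\begin{lemma}\label{lem:sum}
The series $\Sigma(\bar a)$ converges strictly, its partial sums have norm at most $6$, and $\Psi(a):=\pi(\Sigma(\bar a))$ depends only on $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:modulus}, $g(a_j-a_n)\approx_{2^{-n}}g(a_{n+1}-a_n)+g(a_j-a_{n+1})$ for $n<j$. Telescoping, we see that $\sum_{n<j}g(a_{n+1}-a_n)$ is within $2$ of $g(a_j-a_0)$. So the partial sums have norm at most $6$. They converge strictly because $|g(a_{n+1}-a_n)|\le2^{-n}$.

Let $\bar a'$ also be fast for $a$, and put $v_n=g(a_n'-a_n)$. By \eqref{eq:modulus},
\[
g(a_{n+1}-a_n)+v_{n+1}\approx_{2^{-n}}g(a_{n+1}'-a_n)\approx_{2^{-n}}v_n+g(a_{n+1}'-a_n').
\]
Since $v_n\to0$ strictly, summing over $n$ shows that $\Sigma(\bar a)-\Sigma(\bar a')$ is $v_0$ plus an absolutely convergent series in $B$.
\end{proof}

We can now name our projection: it is $p=\Psi(1)$.

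\begin{lemma}\label{lem:commute}
We have $p=p^*$, and $\Phi(a)p=\Psi(a)=p\Phi(a)$ for all $a\in\cM(A)_{\le1}$.
\end{lemma}

\begin{proof}
Let $\tilde a$ lift $\Phi(a)$. By Lemma~\ref{lem:asymp}, $(e_n)$ has a subsequence $\bar u=(u_n)$ with the following properties. It is fast for $1$, both $(au_n)$ and $(u_na)$ are fast for $a$, and for $x=u_{n+1}-u_n$ each of
\[
g(x)-g(x)^*,\quad\tilde ag(x)-g(ax),\quad g(x)\tilde a-g(xa)
\]
has norm at most $2^{-n}$. Sum over $n$ and apply $\pi$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $(x_n)$ is a null sequence in $A$, then $(1-p)\Phi(x_T)=0$ for thin $T$. Moreover, $p$ is a projection.
\end{lemma}

\begin{proof}
After rescaling, applying Lemma~\ref{lem:null} and passing to a subsequence, we may assume that $(x_n)$ is a block sequence of contractions with $\sum_{j\ge n}|x_j|\le\delta_n$ for all $n$. For infinite $T$, the partial sums of $\sum_{n\in T}x_n$, starting with the empty one, are then fast for $x_T$. Hence
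\[
p\Phi(x_T)=\Psi(x_T)=\pi\Big(\sum_{n\in T}g(x_n)\Big).
\]
By \eqref{eq:germ}, this equals $\Phi(x_T)$ for thin $T$.

Let $r\in\cM(B)$ lift $p$, and let $(x_n)$ be any null sequence in $A_{\le2}$. By the first part and \eqref{eq:germ}, $\sum_{n\in T}(1-r)g(x_n)\in B$ for thin $T$. By Lemma~\ref{lem:null}\eqref{null2} it follows that $\norm{(1-r)g(x)}\to0$ as $|x|\to0$. So there is $\bar u$, fast for $1$, with $\norm{(1-r)g(u_{n+1}-u_n)}\le2^{-n}$ for all $n$. Then $(1-r)\Sigma(\bar u)\in B$, that is, $(1-p)p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:germ} provides a $0$-germ, from which we define $\Psi$ and $p$ as above. By Lemmas~\ref{lem:commute} and~\ref{lem:kernel}, $p$ is a projection satisfying \ref{wep1}. If $(u_n)$ and $(I_n)$ are as in Definition~\ref{def:ncwep}, the sequence $(u_{\max I_n}-u_{\min I_n-1})_n$ is null. So Lemma~\ref{lem:kernel} gives \ref{wep2}.

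For \ref{wep3}, enumerate a countable norm dense subset of $A_{\le1}$. Given $a\in\cM(A)_{\le1}$, let $d_n(a)$ be its first element $d$ with $|a-d|<\delta_n$. Each $d_n$ is a Borel function with countably many values, and $(d_n(a))_n$ is fast for $a$. Therefore
\[
\tilde\Psi(a)=\sum_ng(d_{n+1}(a)-d_n(a))
\]
is a pointwise strict limit of Borel maps into $\cM(B)_{\le6}$, and so it is Borel. By Lemma~\ref{lem:commute}, $\tilde\Psi(a)$ lifts $\Phi_p(\pi(a))$. Hence
\[
\Gamma_{\Phi_p}=\{(a,b)\in\cM(A)_{\le1}\times\cM(B)_{\le1}\mid\norm{\pi(\tilde\Psi(a)-b)}=0\}
\]
is Borel.
\end{proof}

\section{Isomorphisms of coronas}

We close by removing Martin's Axiom from Vignati's rigidity theorem \cite{Vignati}.

\begin{corollary}
Assume $\OCA$. Then every isomorphism between coronas of separable nonunital \cstar-algebras is Borel.
\end{corollary}

\begin{proof}
Let $\Phi$ be an isomorphism and let $p$ be as in \S\ref{S.proof}. Pick $z\in\cM(A)$ with $\Phi(z)=1-p$. If $(x_n)$ is null in $A$, then $zx_T\in A$ for thin $T$, by Lemma~\ref{lem:kernel} and injectivity. So $\norm{zx_n}\to0$, by Lemma~\ref{lem:null}\eqref{null2}. In particular $(ze_n)$ is a Cauchy sequence in norm. Thus $z\in A$, $p=1$, and $\Phi=\Phi_p$ is Borel.
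\end{proof}

\end{document}
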